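\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\RFO}{\mathsf{RFO}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Pts}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\runin}[1]{\smallskip\noindent\emph{#1.}}

\title{The Optimal Exponent for Learning Formulas\\ in Finite Variable Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $m$ labeled structures with at most $n$ elements and a tree grammar $G$ of first-order formulas with $k$ variables, and we seek a sentence of the grammar that agrees with the labels. Krogmeier and Madhusudan solved this problem in time $2^{\poly(mn^k)}|G|$ and proved it $\EXP$-hard for $k>4$. For relational formulas we synthesize a solution, as a DAG, in time $2^{(1+1/n)mn^k}$ up to polynomial factors, and we show that $2^{mn^k}$ nodes can be necessary. With function terms, deciding whether a solution exists has time complexity $2^{\Theta(mn^k\log n)}$, unconditionally. The relational problem is $\EXP$-complete from two variables on, and it is $2\EXP$-complete when $k$ is part of the input, even for one fixed two-element structure. We also answer the open question about the dependence on $m$.
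\end{abstract}

\section{Introduction}

A formula that classifies a set of examples explains them in a form that people can read and solvers can use. To keep a learner from simply listing the examples, one confines it to the formulas generated by a grammar. Krogmeier and Madhusudan~\cite{KM22} studied this task for $\FO(k)$, first-order logic with $k$ reusable variables. The \emph{realizability} problem asks whether the grammar contains a sentence that separates the positive structures from the negative ones. The \emph{synthesis} problem asks for such a sentence.

Their main theorem solves both problems in time $2^{\poly(mn^k)}|G|$, for $m$ structures with at most $n$ elements and a grammar $G$. They also proved $\EXP$-hardness for each fixed $k>4$. They asked whether the doubly exponential dependence on $k$ is necessary, and whether the dependence on $m$ can be made polynomial. Enumerating the semantic values of formulas, as Bordais and Neider do~\cite{BN25}, takes about $4^{mn^k}$ steps for relational formulas, because a binary connective combines every pair of values.

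In this paper we determine the exponent. Two quantities govern the answer:
\[
N=mn^k\qquad\text{and}\qquad M=mn^{k-1}.
\]
Our main result is that relational separators can be synthesized in time $2^{N+M}$, up to polynomial factors, and that writing one down can take $2^N$ steps even when equal subformulas are shared. As $n$ grows, the complexity of synthesis is therefore $2^{(1+o(1))mn^k}$. No complexity assumption is involved.

\runin{Obligations and Short Separators}
We read a formula from the root down, carrying the set of assignments on which it is obliged to have a prescribed value. Boolean connectives can only shrink this set. Quantifiers can move it, but a quantified formula ignores one variable and so has only $2^M$ possible values. A separator therefore needs height only about $2^M$. Each level of the search for it is a subset convolution, which costs about $2^N$.

\runin{Lower Bounds}
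Conversely, the obligation can serve as the tape of an alternating machine, with almost no waste of its $M$ bits. This gives $\EXP$-hardness with two variables and a fixed grammar, and $2\EXP$-hardness with unboundedly many variables and a fixed structure. It gives an unconditional time bound of $2^{(1-\eps)M}$ for realizability. It also shows that the smallest separator, written as a tree, has size $2^{2^{(1\pm o(1))M}}$ in the worst case.

\runin{Function Terms}
The full logic of~\cite{KM22} has function symbols and if-then-else terms. There the complexity of realizability is $2^{\Theta(N\log n)}$, unconditionally and for every $k\ge0$.

\runin{What Remains}
Two gaps remain in the relational case. For bounded $n$, our time bounds match only up to a constant factor in the exponent. For growing $n$, the \emph{decision} problem lies between $2^{(1-\eps)M}$ and $2^{N+M}$. We show that raising the lower bound to $2^{\omega(M)}$ would prove $\mathsf{P}\ne\mathsf{PSPACE}$, and that lowering the upper bound to $2^{(1-\eps)N}$ would prove $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.

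\section{Examples}

Two small instances show the different roles of connectives and quantifiers. In both there is a single positive structure.

\subsection{Example 1: Connectives Split Obligations}
Suppose that $\f{name}_a(x)$ holds only of the element $a$, and let $e_1,\dots,e_r$ be sets of elements. Consider the productions
\[
X_0\to\forall x\,(\neg Y\vee\neg Y),\qquad Y\to Y_1\vee\dots\vee Y_r,\qquad Y_j\to\f{name}_a(x)\quad(a\in e_j).
\]
Each occurrence of $Y$ picks one element from every $e_j$. The disjunction under the quantifier must hold everywhere, so its two sides must divide the domain between them. A separator exists exactly when the domain can be colored with two colors so that every $e_j$ receives both. The search concerns how a set is split, and no obligation passes from one element to another.

\subsection{Example 2: Quantifiers Move Obligations}
Let $E$ be a directed cycle on $\{0,\dots,n-1\}$. The formula
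\[
\forall y\,\bigl(E(x,y)\to\forall x\,(x=y\to\varphi(x))\bigr)
\]
holds throughout a set $S$ exactly when $\varphi$ holds throughout $S+1$. Replacing $E$ by a transposition exchanges two elements in the same way. With two variables, a grammar can thus rearrange an $n$-bit memory as it pleases.

\section{Background}

\subsection{Logic}
Structures are finite, nonempty, and given by explicit tables. Formulas of $\FO(k)$ use the variables $x_1,\dots,x_k$ and are built from atoms $R(\bar t)$ and $t=t'$ with $\neg,\wedge,\vee,\exists,\forall$. Terms are variables, constants, applications $f(\bar t)$, and terms $\mathsf{ite}(\varphi,t,t')$, which denote $t$ if $\varphi$ holds and $t'$ otherwise. In the \emph{relational fragment} $\RFO(k)$, the only terms are variables, and atoms count as leaves of the parse tree. This is the fragment for which the main automaton of~\cite{KM22} is constructed. In our lower bounds, equality can be replaced by a relation symbol interpreted as the identity. Logarithms are to base $2$.

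\subsection{Regular Tree Grammars}
A regular tree grammar has finitely many productions $X\to t$, where $t$ is a parse tree whose leaves may be nonterminals. We write $L(X)$ for the trees derivable from $X$, and $L(G)=L(X_0)$ for the axiom $X_0$.

For upper bounds we normalize $G$ in two ways. First, new nonterminals ensure that each right-hand side is a nonterminal or a single symbol applied to nonterminals. Second, we replace $X$ by nonterminals $(X,W)$ that generate the trees of $L(X)$ with free variables in $W$. A quantifier adds its variable to $W$, and a leaf is allowed only if its variables lie in $W$. The axiom $(X_0,\emptyset)$ then generates only sentences. We let $g=O(2^k|G|)$ bound the number of nonterminals and productions of the result.

\subsection{Alternating Machines}
An alternating Turing machine (ATM) has one tape with cells $0,1,\dots$, an alphabet $\Gamma$, existential and universal states, and transition sets $\Delta(q,a)\subseteq Q\times\Gamma\times\{-1,0,1\}$. An \emph{accepting tree} is a finite tree of configurations in which an existential configuration has one successor as its child, and a universal configuration has a child for each transition. The machine is \emph{$s$-bounded} on $w$ if $|w|\le s$ and no reachable configuration has its head outside the first $s$ cells. Alternating polynomial space equals $\EXP$, and alternating exponential space equals $2\EXP$~\cite{CKS81}.

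\subsection{Two Algorithmic Tools}
Given integer-valued tables $f_1,f_2$ on the subsets of a set $D$, \emph{fast subset convolution} computes $\sum_{B\subseteq S}f_1(B)f_2(S\setminus B)$ for all $S\subseteq D$ with $O(|D|^22^{|D|})$ arithmetic operations~\cite{BHKK07}.

A multiset $\Omega\subseteq\{0,1\}^N$ is \emph{$\eta$-biased} if $|\mathbb{E}_{\beta\in\Omega}(-1)^{\beta\cdot z}|\le\eta$ for every $z\ne0$. One can be constructed in time polynomial in $N/\eta$~\cite{NN93}.

\section{Realizability and Synthesis Problems}

An instance consists of a grammar $G$ and a sample of $m\ge1$ structures, each labeled positive or negative. A \emph{separator} is a sentence of $L(G)$ that is true in the positive structures and false in the negative ones. Realizability asks whether a separator exists. Synthesis asks for one, given as a DAG in which subtrees may be shared. Without sharing, the output size alone would dominate the running time (Theorem~\ref{thm:size}).

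Throughout, $n\ge2$ bounds the domain sizes, $N=mn^k$ and $M=mn^{k-1}$. The signature is fixed unless we say otherwise. The symbol $\poly$ denotes a polynomial, of absolute degree, in $N$ and the input length. Our algorithms are deterministic and run on a RAM. Table~\ref{tab} collects the bounds.

\begin{table}[ht]
\centering
\caption{Worst-case bounds, all unconditional. The time lower bounds for realizability are for multitape Turing machines.}\label{tab}
\smallskip
\begin{tabular}{lllll}
\toprule
Logic & Measure & Upper bound & Lower bound & Theorems\\
\midrule
$\RFO(k)$, $k\ge2$ & synthesis time & $2^{(1+1/n)N}\poly$ & $2^{N}$ & \ref{thm:main}, \ref{thm:dag}\\
& separator DAG size & $2^{N}\poly$ & $2^{N}$ & \ref{thm:main}, \ref{thm:dag}\\
& separator height & $2^{M}\poly$ & $2^{(1-\eps)M}$ & \ref{thm:main}, \ref{thm:size}\\
& separator tree size & $2^{2^{M}\poly}$ & $2^{2^{(1-\eps)M}}$ & \ref{thm:main}, \ref{thm:size}\\
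& realizability time & $2^{(1+1/n)N}\poly$ & $2^{(1-\eps)M}$ & \ref{thm:main}, \ref{thm:time}\\
\midrule
$\FO(k)$, $k\ge0$ & realizability time & $n^{O(N)}\poly$ & $n^{(1-\eps)N}$ & \ref{thm:terms}\\
\bottomrule
\end{tabular}
\end{table}

\section{Solving Realizability and Synthesis for Relational Formulas}\label{sec:upper}

Let $k\ge1$. We describe separators by a proof system, bound the height of its proofs, and then search for proofs one level at a time.

\subsection{A Proof System for Obligations}

A \emph{point} is a sample structure together with an assignment of all $k$ variables in it. The set $\Pts$ of points has at most $N$ members. An \emph{$x$-line} is a maximal set of points that have the same structure and agree on all variables other than $x$. There are at most $M$ $x$-lines.

\paragraph{Signs.}
Under the sign $+$, points of positive structures \emph{want true} and points of negative structures \emph{want false}. Under the sign $-$, these wishes are reversed. Let $\sem\varphi^\sigma$ be the set of points at which $\varphi$ has the value wanted under $\sigma$. A sentence $\varphi$ agrees with the labels exactly when $\sem\varphi^+=\Pts$. Also, $\sem{\neg\varphi}^\sigma=\sem\varphi^{-\sigma}$.

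For a connective $\circ$ and a sign $\sigma$, let $C$ consist of the points that want true if $\circ=\wedge$, and of those that want false if $\circ=\vee$. With $D=\Pts\setminus C$ we have
\begin{equation}\label{eq:bin}
\sem{\varphi\circ\psi}^\sigma=\bigl(C\cap\sem\varphi^\sigma\cap\sem\psi^\sigma\bigr)\cup\bigl(D\cap(\sem\varphi^\sigma\cup\sem\psi^\sigma)\bigr).
\end{equation}

For a quantifier $Qx$ and a sign $\sigma$, call an $x$-line \emph{strict} if $Q=\forall$ and its points want true, or $Q=\exists$ and they want false. For $T\subseteq\Pts$, let $q(T)$ be the union of the strict lines contained in $T$ and the other lines that meet $T$. Then $\sem{Qx\,\varphi}^\sigma=q(\sem\varphi^\sigma)$. The map $q$ is monotone and takes at most $2^M$ values.

\paragraph{Inferences.}
An \emph{item} is a triple $(X,\sigma,S)$ with $X$ a nonterminal and $S\subseteq\Pts$. Each production for $X$ allows us to infer $(X,\sigma,S)$ as follows.
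\begin{itemize}
\item $X\to\alpha$ with $\alpha$ an atom: from no premise, provided $S\subseteq\sem\alpha^\sigma$.
\item $X\to Y$: from $(Y,\sigma,S)$.
\item $X\to\neg Y$: from $(Y,-\sigma,S)$.
\item $X\to Y\circ Y'$: from $(Y,\sigma,(S\cap C)\cup B)$ and $(Y',\sigma,S\setminus B)$, for any $B\subseteq S\cap D$.
\item $X\to Qx\,Y$: from $(Y,\sigma,T)$, for any $T$ with $S\subseteq q(T)$.
\end{itemize}
The \emph{key} of a quantifier inference consists of its production, its sign, and the set $q(T)$. There are at most $2g2^M$ keys.

\begin{lemma}\label{lem:sound}
The item $(X,\sigma,S)$ has a proof if and only if $S\subseteq\sem\varphi^\sigma$ for some $\varphi\in L(X)$. The productions used in a proof derive such a formula.
\end{lemma}
\begin{proof}
Soundness follows by induction on the proof, from \eqref{eq:bin} and the monotonicity of $q$. For completeness, use induction on the derivation of $\varphi$. For $\varphi=\psi\circ\psi'$ take $B=S\cap D\cap\sem\psi^\sigma$. For $\varphi=Qx\,\psi$ take $T=\sem\psi^\sigma$. The other cases are immediate.
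\end{proof}

\subsection{Proofs Are Short}

\begin{lemma}\label{lem:height}
Every provable item has a proof in which each path has at most
\[
H=2g(N+1)(2g2^M+1)
\]
nodes.
\end{lemma}
\begin{proof}
Take a proof with the fewest nodes, and a path from its root. No item occurs twice on the path. Neither does any key. Indeed, suppose two quantifier inferences on the path have the same key. Then the premise of the one farther from the root is also a valid premise for the nearer one, and using it there gives a smaller proof.

Cut the path after every quantifier inference. This leaves at most $2g2^M+1$ pieces. In all other inferences, the set in each premise is contained in the set in the conclusion. So the sets in one piece form a chain, which has at most $N+1$ distinct members, and the piece has at most $2g(N+1)$ items.
\end{proof}

\subsection{Finding Many Splits at Once}

Subset convolution tells us which items can be inferred by a binary production. For synthesis we also need a split $B$ for each of them, and searching separately for each would be too slow. The following lemma adapts the method of Alon and Naor~\cite{AN96} for finding witnesses in Boolean matrix products.

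\begin{lemma}\label{lem:wit}
Let $W_1,\dots,W_r\subseteq\{0,1\}^N$ be nonempty, with $r\le2^N$. Suppose that for any $F\subseteq\{0,1\}^N$, given as a table, all the numbers $|W_i\cap F|$ can be computed together in time $2^NN^{O(1)}$. Then one element of every $W_i$ can be found in total time $2^NN^{O(1)}$.
\end{lemma}
\begin{proof}
Put $K=48N$. We use two operations.

\emph{Isolation.} Given $F$, we find an element of every $W_i$ with $1\le|W_i\cap F|\le K$. Read strings as integers and fix $z\in W_i\cap F$. The product of its distances to the other members is below $2^{NK}$, so one of the first $NK$ primes does not divide it. For each of these primes, and each residue class, restrict $F$ to that class and count. Wherever a count equals $1$, a further $N$ counts, one for each bit, reveal the element. The queries do not depend on $i$.

\emph{Halving.} Let $\Omega$ be $(1/K)$-biased. If $W$ has $c>K$ elements, then
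\[
\mathbb{E}_{\beta\in\Omega}\Bigl(\sum_{z\in W}(-1)^{\beta\cdot z}\Bigr)^2\le c+c^2/K\le2c^2/K.
\]
By Markov's inequality, for all but a fraction $8/K$ of the $\beta\in\Omega$, the condition $\beta\cdot z=0\pmod2$ retains between $c/4$ and $3c/4$ elements of $W$. Call such a $\beta$ good for $W$.

A \emph{phase} starts with $F=\{0,1\}^N$ and with all unsolved indices active. It repeats the following step while some index is active. Run isolation and deactivate the indices it solves. By trying all of $\Omega$, find a $\beta$ that is good for $W_i\cap F$ for all but a fraction $8/K$ of the active $i$. Abandon the exceptions, and restrict $F$ by $\beta\cdot z=0$.

Active indices keep positive counts, and $(3/4)^{3N}2^N<1$. So a phase has at most $3N$ steps. It abandons at most a fraction $3N\cdot8/K=1/2$ of its indices. Hence $N+1$ phases suffice.
\end{proof}

\subsection{Decision Procedure}

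We keep a table of the items proved so far and perform $H$ rounds. A round adds all items that follow in one inference from the table as it stood before the round. It records one such inference for each new item.

For each production and sign, a round takes time $2^N\poly$. This is clear for atoms, negations, and productions $X\to Y$. For a quantifier, compute $q(T)$ for every proved premise, store a pointer to $T$ at $q(T)$, and pass the pointers down to subsets, one point at a time.

For $X\to Y\circ Y'$, let $W_S$ consist of the sets $(S\cap C)\cup B$ for which both premises are in the table. For each fixed value of $S\cap C$, the numbers $|W_S|$ form a subset convolution over $D$. So all of them are found in time $2^{|C|}2^{|D|}N^{O(1)}$. Erasing the entries for $Y$ outside a family $F$ gives the numbers $|W_S\cap F|$ in the same time. Lemma~\ref{lem:wit} now yields a member of every nonempty $W_S$, and this member determines both premises.

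By Lemmas~\ref{lem:sound} and~\ref{lem:height}, a separator exists exactly when $(X_0,+,\Pts)$ is in the final table. The recorded inferences then describe a separator as a DAG with at most one node per item and height at most $H$. Since $g=O(N|G|)$, we have proved the following.

\begin{theorem}\label{thm:main}
Realizability and synthesis for $\RFO(k)$ can be solved in time $2^{(1+1/n)mn^k}\poly$. The separator produced has DAG size at most $2^N\poly$, height at most $2^M\poly$, and hence tree size at most $2^{2^M\poly}$.
\end{theorem}

For realizability alone, it is enough to store keys.

\begin{theorem}\label{thm:space}
Realizability for $\RFO(k)$ can be decided in space $2^M\poly$. If $\mathsf P=\mathsf{PSPACE}$, it can be decided in time $2^{O(M)}\poly$.
\end{theorem}
\begin{proof}
Let $\cK$ be a list of keys. A \emph{$\cK$-proof} has no quantifier inferences, but it may use $(X,\sigma,S)$ as a leaf if $\cK$ contains a key $(X\to Qx\,Y,\sigma,U)$ with $S\subseteq U$. As in Lemma~\ref{lem:height}, paths in a smallest $\cK$-proof have at most $2g(N+1)$ nodes. A depth-first search therefore decides whether an item has a $\cK$-proof in space $\poly$, apart from $\cK$ itself.

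Start with $\cK$ empty. Add the key $(X\to Qx\,Y,\sigma,U)$ whenever some $(Y,\sigma,T)$ with $q(T)=U$ has a $\cK$-proof, until nothing changes. At all times, items with $\cK$-proofs are provable. At the end, induction on proofs shows that every provable item has a $\cK$-proof.

The list has length $2^M\poly$, which gives the space bound. The procedure makes $2^{2M}\poly$ tests. Each is an instance of one fixed $\mathsf{PSPACE}$ problem, whose input is the given instance, the list, the key or item to be tested, and $N$ in unary. This gives the conditional time bound.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Until Section~\ref{sec:terms}, let $k,n\ge2$ and $m\le2^{n^2}$. We use the signature $\tau_0$ with a unary symbol $Z$ and binary symbols $E,I$. The \emph{standard sample} consists of positive structures $A_0,\dots,A_{m-1}$ with domain $\{0,\dots,n-1\}$. In each, $Z=\{0\}$ and $E$ is the successor relation modulo $n$. In $A_i$, the relation $I$ contains $(a,a')$ exactly when bit $an+a'$ of $i$ is $1$.

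The element $a$ is defined with two alternating variables by
\[
\f{name}_0(x)=Z(x),\qquad \f{name}_{a+1}(x)=\exists x'\,\bigl(E(x',x)\wedge\f{name}_a(x')\bigr).
\]
Listing the table of $I$ with these names gives a two-variable sentence $\iota_i$ of size $O(n^3)$ that is true in $A_i$ and in no other sample structure. Hence each point $p$ has a formula $\f{here}_p$ of size $O(n^3+kn)$ that is true at $p$ alone.

\subsection{A Lower Bound for Synthesis}

Number the points $1,\dots,N$. Say that a nonterminal \emph{covers} $S$ if it generates a formula that is true throughout $S$. Consider the productions
\[
\f{Few}_0\to\neg(x_1=x_1),\qquad \f{Few}_{c+1}\to\f{Few}_c\vee\f{here}_p\quad(0\le c<N,\ 1\le p\le N).
\]
Every formula of $\f{Few}_c$ is true at no more than $c$ points, and $\f{Few}_c$ covers $S$ exactly when $|S|\le c$. Add the axiom $X_0\to\forall\bar x\,U_{0,0}$ and, for $0\le c<p\le N$, the productions
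\begin{equation}\label{eq:univ}
U_{p-1,c}\to U_{p,c+1}\wedge(\f{here}_p\vee U_{p,c}).
\end{equation}

\begin{theorem}\label{thm:dag}
For the standard sample there is a realizable grammar over $\RFO(k)$, of size $N^{O(1)}$, such that every separator has at least $2^N$ pairwise inequivalent subformulas. So every synthesis algorithm needs at least $2^{mn^k}$ steps on this instance.
\end{theorem}
\begin{proof}
Complete the grammar with $U_{N,c}\to\f{Few}_c$. A derivation contains one occurrence of $U_{p,|T|}$ for every $T\subseteq\{1,\dots,p\}$, where $T$ records the steps at which the left conjunct of \eqref{eq:univ} was taken. By induction on $p$, the sentence holds in all sample structures exactly when, for every such $T$, the subformula at that occurrence is true throughout $T\cup\{p+1,\dots,N\}$.

For $p=N$ this condition can be met, so the instance is realizable. In any separator, the subformula for $T$ is true throughout $T$ and at no more than $|T|$ points. It therefore defines exactly $T$.
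\end{proof}

The same grammar can evaluate quantified circuits without spending any extra points.

\begin{theorem}\label{thm:qbf}
Fix $k\ge2$ and $\eps>0$. Suppose realizability for $\RFO(k)$ over $\tau_0$ is decidable in time $2^{(1-\eps)N}\poly$. Then a fully quantified Boolean circuit $\Phi$ with $v$ variables can be evaluated in time $2^{(1-\eps)v+o(v)}|\Phi|^{O(1)}$.
\end{theorem}
\begin{proof}
Take $m=1$ and $n=\lceil v^{1/k}\rceil$, so that $N=v+o(v)$. Pad the variables to $z_1,\dots,z_N$, quantified in this order, and push negations to the inputs. For each gate $u$ and $0\le c\le N$, introduce a nonterminal $Y_{u,c}$ with the following productions:
\[
\begin{array}{ll@{\qquad}ll}
u=u_1\wedge u_2: & Y_{u,c}\to Y_{u_1,c}\wedge Y_{u_2,c}, & u=\neg z_p: & Y_{u,c}\to\neg\f{here}_p,\\[2pt]
u=u_1\vee u_2: & Y_{u,c}\to Y_{u_1,c}\mid Y_{u_2,c}, & u=z_p: & Y_{u,c}\to\f{here}_p\vee\f{Few}_{c-1}\quad(c\ge1).
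\end{array}
\]
If $|S|=c$, then $Y_{u,c}$ covers $S$ exactly when $u$ is true under the assignment that sets the variables indexed by $S$ to true. For $u=z_p$, the reason is that $p\in S$ if and only if $|S\setminus\{p\}|\le c-1$. This is the trick used by Berkowitz for slice functions~\cite{Ber82}. The other cases follow directly by induction.

Add $U_{N,c}\to Y_{\f{out},c}$ for the output gate. Keep \eqref{eq:univ} when $z_p$ is universal. When $z_p$ is existential, make its two conjuncts into two alternative productions. By downward induction on $p$, the nonterminal $U_{p,|T|}$ covers $T\cup\{p+1,\dots,N\}$ exactly when $\Phi$ is true once $z_1,\dots,z_p$ are set according to $T$. The case $p=0$ is the reduction.
\end{proof}

Such an algorithm for circuits would give $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$, by Williams's theorem~\cite{Wil13}. The recent subexponential algorithms for bounded-width CNF~\cite{OAI26,Cla26} do not, as far as we know, extend to circuits of arbitrary polynomial size.

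\subsection{Obligations as a Tape}

A grammar can check that a point is absent from an obligation, but a smaller obligation is never harder to meet. We therefore encode tape symbols by sets of equal size. An inclusion between two such codes forces equality, and one code can be turned into another by a permutation.

\begin{lemma}\label{lem:sim}
Let $\cB$ be an ATM, and let $b\le n^{k-1}$ be a positive even number with $|\Gamma|\le\binom{b}{b/2}$. Put $s=m\lfloor n^{k-1}/b\rfloor$. From $\cB,b,m,n,k$ and a word $w$ we can construct a grammar over $\RFO(k)$, in time polynomial in $m,n,k,|w|$ for fixed $\cB$ and $b$, with the following property. If $\cB$ is $s$-bounded on $w$, then the standard sample has a separator if and only if $\cB$ accepts $w$. Moreover, the height and tree size of each separator are at least those of some accepting tree.
\end{lemma}
\begin{proof}
By adding $O(|w|)$ states, we may assume that $\cB$ starts on a blank tape and first writes $w$.

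\emph{Rings.} Let $d=k-1$, $y=x_k$ and $R=n^d$. Identify a value $(a_1,\dots,a_d)$ of $\bar x=(x_1,\dots,x_d)$ with the number $P=\sum_ja_jn^{j-1}$ modulo $R$. A \emph{position} is a pair $(i,P)$ with $0\le i<m$. For a formula $\varphi$ with free variables among $\bar x$, let $\|\varphi\|$ be the set of positions $(i,P)$ such that $\varphi$ holds of $P$ in $A_i$.

A context $\cC$ with one hole \emph{realizes} a permutation $\pi$ of the positions if, for all such $\varphi$, the formula $\cC[\varphi]$ has its free variables among $\bar x$ and $\|\cC[\varphi]\|=\pi^{-1}(\|\varphi\|)$. Then
\begin{equation}\label{eq:move}
S\subseteq\|\cC[\varphi]\|\iff\pi(S)\subseteq\|\varphi\|.
\end{equation}
Nesting contexts composes the permutations, with the outer one applied first. Suppose $\pi$ changes only digit $j$, and $\alpha(\bar x,y)$ says that $y$ is the new value of that digit. Then $\pi$ is realized by
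\[
\forall y\,\bigl(\alpha(\bar x,y)\to\forall x_j\,(x_j=y\to\square)\bigr).
\]

\emph{Rotations.} The rotation $\rho(i,P)=(i,P+1)$ is a product of $d$ such steps. For $j=1,\dots,d$ in this order, add $1$ modulo $n$ to digit $j$ if all lower digits are now $0$. With $\theta=\bigwedge_{l<j}Z(x_l)$, step $j$ is given by
\[
\alpha=(\theta\wedge E(x_j,y))\vee(\neg\theta\wedge x_j=y).
\]
Reversing both $E$ and the order of the steps gives $\rho^{-1}$.

\emph{Windows.} To exchange $(i,0)$ and $(i,1)$, take $j=1$, write $\f{low}(x)$ for $Z(x)\vee\f{name}_1(x)$, and let
\[
\theta=\iota_i\wedge\f{low}(x_1)\wedge\bigwedge_{1<l\le d}Z(x_l),\qquad
\alpha=(\theta\wedge\f{low}(y)\wedge x_1\ne y)\vee(\neg\theta\wedge x_1=y).
\]
Conjugating by rotations gives all adjacent transpositions of the \emph{window} $\{i\}\times\{0,\dots,b-1\}$. So we can realize every permutation of this window that fixes all other positions. Applying the context for $\rho^{-t}$ to $\iota_i\wedge\bigwedge_{l\le d}Z(x_l)$ gives a formula $\f{at}_{i,t}$ that is true only at $(i,t)$.

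\emph{Configurations.} Give each $a\in\Gamma$ its own subset $\f{code}(a)\subseteq\{0,\dots,b-1\}$ of size $b/2$, and give the blank the even numbers. Write each cell number below $s$ as $um+i$ with $0\le i<m$. A tape is encoded by the positions $(i,ub+t)$ with $t$ in the code of the symbol in cell $um+i$, together with the unused positions $(i,P)$ where $P\ge b\lfloor R/b\rfloor$ is even. A configuration with its head on cell $um+i$ is encoded by the image of this set under $\rho^{-ub}$.

Window $i$ then holds the code of the scanned symbol. Since all codes have the same size, the formula
\[
\f{read}_{i,a}=\bigwedge_{t<b,\ t\notin\f{code}(a)}\neg\f{at}_{i,t}
\]
is true throughout the encoding exactly when the scanned symbol is $a$.

\emph{Productions.} There is a nonterminal $X_{q,i}$ for each state $q$ and each $0\le i<m$. For a transition $\delta=(q',a',e)\in\Delta(q,a)$, define $\pi$ as follows. First permute window $i$ so as to send $\f{code}(a)$ to $\f{code}(a')$. Then apply $\rho^{-b}$ if $i+e=m$, and $\rho^b$ if $i+e=-1$. This permutation sends the encoding of a configuration to that of its $\delta$-successor. Let $\f{Step}_\delta$ be the context for $\pi$ applied to $X_{q',(i+e)\bmod m}$. For each $a\in\Gamma$, add
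\[
\begin{array}{ll}
X_{q,i}\to\f{read}_{i,a}\wedge\f{Step}_\delta & \text{for each $\delta\in\Delta(q,a)$, if $q$ is existential},\\[2pt]
X_{q,i}\to\f{read}_{i,a}\wedge\bigwedge_{\delta\in\Delta(q,a)}\f{Step}_\delta & \text{if $q$ is universal}.
\end{array}
\]

The initial encoding consists of the positions with $P$ even. Their defining formula $\f{Init}$ tests the parity of $x_1$ if $n$ is even, and the parity of $x_1+\dots+x_d$ if $n$ is odd. It has polynomial size, using the names of the elements and a balanced tree of exclusive-ors. The axiom is $X_0\to\forall\bar x\,(\f{Init}\to X_{q_0,0})$, where $q_0$ is the initial state.

\emph{Correctness.} Consider a reachable configuration with state $q$, head on cell $um+i$, and encoding $S$. Suppose $\varphi\in L(X_{q,i})$ and $S\subseteq\|\varphi\|$. Then the first production in the derivation of $\varphi$ names the scanned symbol. By \eqref{eq:move}, each subformula under a $\f{Step}_\delta$ is true throughout the encoding of the corresponding successor. By induction, the occurrences of the nonterminals $X_{q',i'}$ in the derivation form an accepting tree for the configuration. Conversely, following an accepting tree gives such a $\varphi$, again by \eqref{eq:move}. Applying this to the initial configuration proves the lemma.
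\end{proof}

\begin{theorem}\label{thm:complete}
Realizability for $\RFO(k)$ has the following complexity.
\begin{enumerate}
\item[(a)] Over $\tau_0$, it is $\EXP$-complete for every fixed $k\ge2$. Hardness holds for a fixed two-variable grammar and samples with one structure.
\item[(b)] With $k$ part of the input, it is $2\EXP$-complete. Hardness holds for a fixed sample consisting of one two-element $\tau_0$-structure.
\item[(c)] With the signature part of the input, it is $\EXP$-complete already for $n=k=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{thm:main}, whose proof does not need a fixed signature.

(a) Let $\cB$ decide an $\EXP$-complete language in polynomial space $s$. Take $m=1$, $k=2$ and $n=bs$. Since there is only one structure, drop $\iota_0$. Do not add the states that write $w$. Instead, interpret $I$ so that $I(x_1,x_1)$ defines the encoding of the initial configuration on $w$, and use this atom as $\f{Init}$. The grammar now depends only on $\cB$ and $b$.

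(b) Let $\cB$ use exponential space. Take $m=1$, $n=2$, and $k$ a sufficiently large polynomial in $|w|$.

(c) Let $\cB$ use polynomial space $s$ and a two-letter tape alphabet. Take $b=n=k=2$ and $m=s$. Identify $A_i$ by a unary symbol that is nonempty only in $A_i$, and define $\iota_i$ accordingly.
\end{proof}

\subsection{An Unconditional Time Bound}

To obtain the constant $1-\eps$ in the exponent, we must simulate $2^t$ deterministic steps with only about $t$ bits of alternating space. The textbook simulation stores a time and a cell number, which takes $2t$ bits. The saving below goes back to the circuit simulation of Pippenger and Fischer~\cite{PF79}. Balasubramanian and Majumdar~\cite{BM26} recently proved a circuit version with the same leading constant. We give a direct proof in the form we need.

\begin{lemma}\label{lem:alt}
For every deterministic multitape machine $\cD$ and every $\eta>0$, there are an ATM $\cB$, an even $b$ with $|\Gamma|\le\binom b{b/2}$, and a constant $c$ with the following properties. On input $(w,t)$, with $t\ge2$ in binary, $\cB$ accepts if and only if $\cD$ accepts $w$ within $2^t$ steps. It is $s$-bounded whenever $s\ge(1+\eta)t/b+c(|w|+\log t)$.
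\end{lemma}
\begin{proof}
We first use a register of $t+5$ bits and $O(|w|+\log t)$ cells of auxiliary storage. Assume that the tapes of $\cD$ are one-way infinite, that the heads start on cell $0$, and that halting configurations repeat forever. For a given tape, write $h(u)$ for the head position at time $u$.

\emph{Queries.} A query concerns a time $u\le2^t$, held in the register. It asks for the state, for one bit of a head position, or for a scanned symbol. We answer each query by a deterministic procedure that asks other queries. These concern earlier times, except that a symbol query may ask for head bits at its own time. So the dependency is well founded.

An ATM asks a query by guessing the answer and branching universally. One branch continues with the guess. The other overwrites its storage with the query and verifies the guess. No stack is needed, and by induction exactly the correct answers can be verified. We mark the available storage in advance and reject on leaving it, so the space bound holds after wrong guesses too.

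The state and the head bits at time $0$ are known. At time $u>0$ they follow from queries about time $u-1$, with $O(\log t)$ space for carries. It remains to find the symbol scanned at time $u_0$, in the cell $z=h(u_0)$.

\emph{Walking back.} We maintain a time $u\le u_0$ such that $z$ is not scanned at any time in $[u,u_0)$, and a level $j$ with $2^j\mid u$. Writing $D=|z-h(u)|$, we also maintain
\begin{equation}\label{eq:inv}
D\le5\cdot2^j,\qquad\text{or}\qquad D\le6\cdot2^j\ \text{ and }\ 2^{j+1}\mid u.
\end{equation}
Register positions $0,\dots,j+3$ hold $z\bmod2^{j+4}$, and positions $j+4,\dots,t+4$ hold $u/2^j$. By \eqref{eq:inv}, this residue and $h(u)$ determine $z$. Addition, subtraction and comparison need only logarithmic space. So, by asking for bits of $h(u)$, we can compute any bit of $z$ and make the comparisons below in space $O(\log t)$.

Start with $u=u_0$ and $j=0$, and repeat the first applicable step:
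\begin{enumerate}
\item If $u=0$, return the initial content of cell $z$.
\item If $D>4\cdot2^j$ and $2^{j+1}\mid u$, increase $j$ by one.
\item If $D>2^j$, decrease $u$ by $2^j$.
\item If $j>0$, decrease $j$ by one.
\item Decrease $u$ by one. If now $D=0$, return the symbol that $\cD$ writes on this tape at time $u$, which is determined by the state and the scanned symbols at that time.
\end{enumerate}
Steps 2 and 4 move the boundary in the register and rewrite one bit. Steps 3 and 5 decrement in place. Step 3 skips no visit to $z$, because the head moves at most $2^j$ cells in $2^j$ steps. So the returned symbol is correct.

To check \eqref{eq:inv}, note that $D\le3\cdot2^j$ after step 2, and $D\le2\cdot2^j$ after steps 4 and 5. If step 3 starts with $D\le4\cdot2^j$, it ends with $D\le5\cdot2^j$. Otherwise $u/2^j$ is odd and $D\le5\cdot2^j$ before the step, so the second alternative of \eqref{eq:inv} holds after it.

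For termination, step 2 leaves $D>2\cdot2^j$ and so is not followed by step 4. Step 4 leaves $D\le2\cdot2^j$ and so is not followed by step 2. Since $0\le j\le t$, the time $u$ keeps decreasing until the procedure returns. Finally, $\cB$ verifies that the state at time $2^t$ is accepting.

\emph{Packing.} Put $\lambda$ register bits in each tape cell, and keep the auxiliary storage and head markers on extra tracks. The alphabet has at most $c_02^\lambda$ symbols, with $c_0$ independent of $\lambda$. As $\binom b{b/2}\ge2^b/(b+1)$, some even $b=\lambda+O(\log\lambda)$ provides enough codes. For large $\lambda$ we have $b\le(1+\eta)\lambda$, which gives the space bound.
\end{proof}

\begin{theorem}\label{thm:time}
Let $\cA$ be a deterministic multitape machine that decides realizability for $\RFO(k)$ over $\tau_0$, either for all $k$ or for one fixed $k\ge2$. For every $\eps>0$ there is a constant $c$ such that the following holds for all $n\ge2$, $m\le2^{n^2}$ and applicable $k\ge2$ with $n^{k-1}\ge c$. On some instance with these parameters and a grammar of size $(mnk)^{O(1)}$, the machine $\cA$ takes more than $2^{(1-\eps)mn^{k-1}}$ steps.
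\end{theorem}
\begin{proof}
Assume $\eps<1$ and put $\eta=\eps/4$. Define a machine $\cD$ as follows. On input $w=\langle\cB,b,m,n,k,t\rangle$, with the numbers in binary, it builds the instance of Lemma~\ref{lem:sim} for the ATM $\cB$ on input $(w,t)$. It then runs $\cA$ on this instance and accepts exactly when $\cA$ answers ``unrealizable.''

Now fix $\cB$ and $b$ to be those given by Lemma~\ref{lem:alt} for $\cD$ and $\eta$. Take $t=\lfloor(1-3\eta)M\rfloor$, so that $|w|=O(\log M)$. For $n^{k-1}\ge b/\eta$ we have
\[
s=m\lfloor n^{k-1}/b\rfloor\ge(1-\eta)M/b\ge(1+\eta)t/b+\eta M/b.
\]
So $\cB$ is $s$-bounded on $(w,t)$ once $M$ is large enough. The instance is then realizable if and only if $\cD$ accepts $w$ within $2^t$ steps.

Building the instance takes $M^{O(1)}$ steps. If $\cA$ finished within $2^{(1-4\eta)M}$ steps, then for large $M$ the machine $\cD$ would finish within $2^t$ steps. The instance would be realizable exactly when $\cA$ declares it unrealizable, a contradiction.
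\end{proof}

A logarithmic-cost RAM can be simulated by a multitape machine in quadratic time~\cite{CR73}. So this theorem, and the lower bound in Theorem~\ref{thm:terms}, hold for such RAMs with the exponent halved.

\begin{theorem}\label{thm:size}
For every $\eps>0$ there is a constant $c$ such that the following holds whenever $k,n\ge2$, $m\le2^{n^2}$ and $n^{k-1}\ge c$. Some realizable grammar of size $(mnk)^{O(1)}$ for the standard sample has only separators of height at least $2^{(1-\eps)M}$ and tree size at least $2^{2^{(1-\eps)M}}$.
\end{theorem}
\begin{proof}
Let $\cB$, on input $t$, count from $0$ to $2^t$ and then accept. After each increment, it branches universally into two states that behave identically. Its accepting tree has height at least $2^t$ and at least $2^{2^t}$ leaves. Pack the counter as in Lemma~\ref{lem:alt}, with $\eta=\eps/3$, so that $\cB$ uses $(1+\eta)t/b+O(\log t)$ cells. For $t=\lceil(1-\eps)M\rceil$ and large $n^{k-1}$, this is at most $m\lfloor n^{k-1}/b\rfloor$. Apply Lemma~\ref{lem:sim}.
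\end{proof}

\subsection{Function Terms}\label{sec:terms}

A term carries a domain element at every point, and binary function symbols can compute with it there. No quantifier is needed to keep a computation going, so all $N$ points contribute to the memory. Let $\tau_1$ consist of a constant $0$, a unary function $\f{succ}$, binary functions $\f{chk}$ and $\f{put}$, and the binary relation $I$.

\begin{theorem}\label{thm:terms}
Let $k\ge0$.
\begin{enumerate}
\item[(a)] Over any fixed signature, realizability and synthesis for $\FO(k)$ can be solved in time $n^{O(N)}\poly$.
\item[(b)] Let a deterministic multitape machine $\cA$ decide realizability for $\FO(k)$ over $\tau_1$, and let $\eps>0$. There is a constant $c$ such that, whenever $n\ge c$, $N\ge c$ and $m\le2^{n^2}$, the machine takes more than $n^{(1-\eps)N}$ steps on some instance with these parameters and a grammar of size $(nN)^{O(1)}$.
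\item[(c)] For fixed $k$, realizability over $\tau_1$ is $\EXP$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) This is the usual bottom-up evaluation; compare~\cite{BN25}. A term or formula has at most $n^N$ possible values on $\Pts$. A production with $r$ children gives $O(n^{rN})$ Horn clauses over facts of the form ``$X$ generates an expression with this value.'' Here $r$ is bounded by the signature. Forward chaining finds all derivable facts, with a justification for each.

(b) We first simulate an ATM $\cB$, which as before starts on a blank tape and writes its input. The structures are positive, with domain $\{0,\dots,n-1\}$ and with $I$ as in the standard sample. Interpret $0$ as itself and $\f{succ}$ as the successor modulo $n$. Closed terms now name all elements, so $\f{here}_p$ can be written without quantifiers. Put $\bot=n-2$ and $*=n-1$, and define
\[
\f{chk}(u,v)=\begin{cases}u&\text{if }v\in\{u,*\},\\ \bot&\text{otherwise,}\end{cases}
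\qquad
\f{put}(u,v)=\begin{cases}u&\text{if }u=\bot\text{ or }v=*,\\ v&\text{otherwise.}\end{cases}
\]

Let $\ell=\lfloor\log_{|\Gamma|}(n-2)\rfloor$. Identify the words of $\Gamma^\ell$ with distinct elements below $n-2$, and the blank word with $0$. A tape with $s=N\ell$ cells is a function that assigns such a word, its \emph{block}, to each point. For a point $p$ and a block $z$, let $\f{cmd}_{p,z}=\mathsf{ite}(\f{here}_p,z,*)$.

Each term generated by the nonterminals below either denotes a tape or \emph{fails}, meaning that it has value $\bot$ at some point. Both functions fail if their first argument does. If $t$ denotes a tape, then:
\begin{itemize}
\item $\f{chk}(t,\f{cmd}_{p,z})$ denotes the same tape if its block at $p$ is $z$, and fails otherwise;
\item $\f{put}(t,\f{cmd}_{p,z})$ denotes that tape with its block at $p$ replaced by $z$;
\item for another generated term $t'$, the term $\f{chk}(t,t')$ denotes that tape if $t'$ does too, and fails otherwise.
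\end{itemize}
The productions $\f{Any}\to0\mid\f{put}(\f{Any},\f{cmd}_{p,z})$ generate all tapes.

Take a nonterminal $X_{q,h}$ for each state $q$ and cell $h<s$. Let $p$ be the point holding cell $h$. For each block $z$, let $a$ be its symbol at that cell. For $\delta=(q',a',e)\in\Delta(q,a)$, let $z'$ be $z$ with $a'$ written at that cell, and put
\[
\f{Back}_\delta=\f{put}\bigl(\f{chk}(X_{q',h+e},\f{cmd}_{p,z'}),\ \f{cmd}_{p,z}\bigr).
\]
This expression undoes the transition $\delta$. If $q$ is existential, add $X_{q,h}\to\f{Back}_\delta$ for each $\delta$. If $q$ is universal and $\Delta(q,a)=\{\delta_1,\dots,\delta_r\}$, add
\[
X_{q,h}\to\f{chk}\bigl(\cdots\f{chk}(\f{chk}(\f{Any},\f{cmd}_{p,z}),\f{Back}_{\delta_1})\cdots,\f{Back}_{\delta_r}\bigr).
\]
Omit any production that mentions a cell outside the tape.

By induction on derivations and on accepting trees, the tapes denoted by terms of $L(X_{q,h})$ are exactly those from which $\cB$, in state $q$ at cell $h$, has an accepting tree within $s$ cells. So, if $\cB$ is $s$-bounded, the axiom $X_0\to\forall\bar x\,(X_{q_0,0}=0)$ is realizable exactly when $\cB$ accepts. The construction takes time polynomial in $n$, $N$ and the length of the input of $\cB$.

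Now repeat the proof of Theorem~\ref{thm:time} with this construction, and with $N\log n$ in place of $M$. Since $|\Gamma|\le2^b$, we have $s\ge(1-\eta)N\log n/b$ for large $n$. The word $w$ has length $O(\log N+\log n)$, which is an arbitrarily small fraction of $N\log n$ once $n$ and $N$ are large. For the same reason, the construction time $(nN)^{O(1)}$ is below $2^{t-1}$. The contradiction follows as before.

(c) Apply the simulation to a polynomial-space ATM, with $m=n$ a sufficiently large polynomial in the input length. Membership follows from (a).
\end{proof}

\subsection{Answered Questions and Open Problems}

Theorems~\ref{thm:complete}(b) and~\ref{thm:time} show that the doubly exponential dependence on $k$ is necessary, which answers one question of~\cite{KM22}. The other question is whether realizability can be decided in polynomial time multiplied by an arbitrary function $h(n,k)$.

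If the signature is part of the input, the answer is no, by Theorem~\ref{thm:complete}(c) and $\mathsf P\ne\EXP$. For a fixed signature the answer is yes, for a simple reason. There are only $2^{n^{O(1)}}$ structures with at most $n$ elements, so one can delete duplicates. For fixed $k$, this makes $h$ doubly exponential in a polynomial of $n$. A doubly exponential cost cannot be avoided: over $\tau_0$, Theorem~\ref{thm:time} with $m=2^{n^2}$ forces $h(n,k)\ge2^{2^{n^2}}$ for $k\ge2$ and large $n$.

\paragraph{Open Problems.}
We do not know whether the factor $2^M$ can be removed from Theorem~\ref{thm:main}. It affects the leading constant of the exponent only when $n$ is bounded. For relational realizability with growing $n$, Theorems~\ref{thm:space} and~\ref{thm:qbf} show that closing the gap from either end would separate complexity classes. Finally, the algorithm of~\cite{KM22} is linear in $|G|$ and can minimize tree size. Ours is polynomial in $|G|$ and does not minimize tree size. It would be useful to have both features with the optimal exponent.

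\section{Further Results and Discussion}

\subsection{One Variable}
The threshold $k\ge2$ in Theorem~\ref{thm:complete}(a) is exact. The \emph{type} of an element is the set of one-variable atoms that it satisfies. By induction, the truth of an $\RFO(1)$ formula at an element depends only on its type and on the set of types present in the structure. Keep one element of each type in each structure, and one structure for each label and set of types. For a fixed signature, $m$ and $n$ are now bounded by constants. Theorem~\ref{thm:main} then solves realizability and synthesis in polynomial time.

\subsection{Second-Order Logic}
Realizability for second-order logic with fixed numbers of first- and second-order variables is in $2\EXP$~\cite{KM22}. This is tight already for two first-order variables and two set variables $Y,Y'$.

Take one linear order with $n$ elements. Read each subset as a binary number, which gives a ring of $R=2^n$ positions. A permutation with graph $\alpha(Y,Y')$ is realized by
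\[
\forall Y'\,\bigl(\alpha\to\forall Y\,(\forall x\,(Y(x)\leftrightarrow Y'(x))\to\square)\bigr).
\]
The rotation has the graph
\[
\forall x\,\Bigl(Y'(x)\leftrightarrow\bigl(Y(x)\leftrightarrow\exists x'\,(x'<x\wedge\neg Y(x'))\bigr)\Bigr).
\]
Its inverse, the exchange of $0$ and $1$, and the tests for zero and for evenness also need only two first-order variables. The proof of Lemma~\ref{lem:sim} with $m=1$ uses nothing else. It therefore simulates alternating space $\lfloor2^n/b\rfloor$, which gives $2\EXP$-hardness.

\section{Related Work}

\emph{Learning under a Grammar.} The problem, its solution by tree automata, and the first reduction from alternating machines are due to Krogmeier and Madhusudan~\cite{KM22}. Their reduction gives each tape cell its own structure and keeps nearby symbols in variables. Ours keeps the tape in the set of assignments on which a subformula must hold. They later extended decidability to many other languages~\cite{KM23}. Bordais and Neider~\cite{BN25} bound the DAG size of separators by the number of semantic values, and prove lower bounds for fragments of modal and temporal logic. Our DAG upper bound is of that kind. The height bound and the running time in Theorem~\ref{thm:main} use the difference between connectives and quantifiers.

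\emph{Regular First-Order Theories.} Realizability for one positive structure is model checking for the disjunction of a regular set of sentences, a setting introduced by Mathur, Mestel and Viswanathan~\cite{MMV25}. Jin and Mathur~\cite{JM26} show that such disjunctions capture $\EXP$ on ordered structures. This already gives hardness for a fixed grammar, with a number of variables that depends on the simulated machine. Theorem~\ref{thm:complete}(a) brings that number down to two.

\emph{Unconditional Lower Bounds.} The simulation in Theorem~\ref{thm:terms} follows the classical hardness proofs for intersections of word and tree automata~\cite{Koz77,Sei94}, with one automaton per point. Swernofsky and Wehar~\cite{SW15} derived unconditional time bounds for such intersections, and Berkholz~\cite{Ber13} did so for existential pebble games. Balasubramanian and Majumdar~\cite{BM26} obtained explicit exponents for pushdown reachability and intersection problems. Their locally addressable circuits are the closest predecessor of Lemma~\ref{lem:alt}.

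\section{Conclusion}

Connectives and quantifiers play different parts in grammar-restricted learning. Connectives divide $mn^k$ obligations among subformulas, and this fixes the number of subformulas a separator may need. Quantifiers pass on $mn^{k-1}$ bits, and this fixes its height. Treating the two separately gives a synthesis algorithm whose exponent is asymptotically optimal as the structures grow. It also shows that neither the exponential dependence on the number of examples nor the doubly exponential dependence on the number of variables can be avoided in general.

\end{document}
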